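# Matching characterises Pisot numbers: the Bruin–Carminati–Kalle conjecture and phase transitions on periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $\beta>1$ and let $T_\alpha(x)=\beta x+\alpha \bmod 1$. We prove the conjecture of Bruin, Carminati and Kalle that, for every Pisot number $\beta$, the orbits of $0$ and $1$ merge for almost every $\alpha$. We also prove a converse: $\beta$ is Pisot if and only if the exceptional set is null for the Hausdorff gauge $t\log(1/t)$. If $\beta$ is neither Pisot nor Salem, the exceptional set contains an interval. Up to a countable set, it is exactly the set of phase transitions on periodic orbits. Finally, shifts of finite type are dense in the family for every Pisot slope.

## 1. Introduction

Fix $\beta>1$. For $\alpha\in[0,1]$ let $T=T_\alpha$ be the map $x\mapsto\{\beta x+\alpha\}$ of $[0,1)$.

Kong and Pu [KP] determined, for each single period, the parameters at which an orbit of that period appears in a $\beta$-transformation with a hole, and more generally in a lexicographic subshift. They name the maps $T_\alpha$ among their applications. We study all periods at once. Put $N_n(\alpha)=\#\{x:T_\alpha^nx=x\}$, and define the set of *phase transitions*
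$$B_\beta=\{\alpha\in[0,1]:\ \text{the sequence }(N_n)_{n\ge1}\text{ is not constant on any neighbourhood of }\alpha\}.$$

This set is governed by matching. Write
$$x_n=T^n(0^+)\in[0,1),\qquad y_n=T^n(1^-)\in(0,1],\qquad d_n=y_n-x_n .$$
The map $T_\alpha$ has *matching* if $d_n=0$ for some $n$. Let $A_\beta$ be the set of $\alpha\in[0,1]$ without matching. Other conventions at the discontinuity change $A_\beta$ only inside the countable set $\mathbb Q(\beta)$.

An algebraic integer $\beta>1$ is *Pisot* if its other conjugates lie in the open unit disc. It is *Salem* if they lie in the closed disc and at least one lies on the circle.

### Previous results

Bruin, Carminati and Kalle [BCK] proved that $A_\beta$ is Lebesgue null for quadratic Pisot numbers and for the tribonacci number. They also showed that matching does not occur for other quadratic slopes. Bruin and Keszthelyi [BK] gave a simpler proof for the tribonacci number, and state the almost-everywhere result for multinacci numbers, the roots $\beta>1$ of $x^k=x^{k-1}+\dots+1$.

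The Bruin–Carminati–Kalle conjecture asserts that $A_\beta$ is null for **every** Pisot number; see [SLD, §1] and [BK, §3.1]. I know of no further non-integer slopes for which it had been proved; compare the recent account in [DPS].

Parameters whose shift is of finite type are dense in the two-parameter family of two-branch maps [LSSS]. They are also dense among two-branch maps of a fixed multinacci slope [QSW]. Sun, Li and Ding [SLD] asked about other Pisot slopes, and reduced that question to density of matching.

### New results

Let $\mathcal H^\varphi$ be Hausdorff measure with gauge $\varphi(t)=t\log(1/t)$. Sets of Hausdorff dimension less than $1$ are $\mathcal H^\varphi$-null, and $\mathcal H^\varphi$-null sets are Lebesgue null.

**Theorem A.** *Let $\beta>1$.*

1. *If $\beta$ is Pisot, every $\alpha\in[0,1]\setminus\mathbb Q(\beta)$ has a neighbourhood $U$ with $\dim_H(A_\beta\cap U)<1$. Matching holds on an open dense set of full Lebesgue measure.*
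2. *If $\beta$ is Salem, then $\mathcal H^\varphi(A_\beta)>0$. In particular $\dim_HA_\beta=1$.*
3. *If $\beta$ is neither Pisot nor Salem, then $A_\beta$ contains an interval.*

*Consequently, $\beta$ is a Pisot number if and only if $\mathcal H^\varphi(A_\beta)=0$.*

The local dimension bound in part 1 cannot be made global.

**Theorem B.** *If $\beta<2$ is Pisot and $\beta-1$ is not a unit, then $\dim_HA_\beta=1$. This includes every multinacci number of degree at least $3$.*

Theorem B contradicts the bound $\dim_HA_\beta<1$ stated for the tribonacci number in [BCK, Theorem 5.1]: the dimension tends to $1$ as $\alpha\uparrow1/\beta$. The almost-everywhere conclusion of that theorem is unaffected.

**Theorem C.** *For every $\beta>1$ we have $B_\beta\setminus\mathbb Q(\beta)=A_\beta\setminus\mathbb Q(\beta)$. Thus the closed set $B_\beta$ is null if $\beta$ is Pisot, and contains an interval if $\beta$ is neither Pisot nor Salem.*

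*If $\beta$ is Pisot, the parameters $\alpha$ for which the shift of $T_\alpha$ is of finite type are dense in $[0,1]$.*

We do not decide whether $A_\beta$ is Lebesgue null, or nowhere dense, for Salem numbers.

The key step is Lemma 1. We take a largest family of parallel orbits that never merge, and push it across the discontinuity. Failure of matching would then add one more orbit to the family. Comparing two maximal non-merging sets that differ in one element is an idea from the road colouring problem [T]. The size of the family is analogous to the coincidence rank of a Pisot substitution [Ba].

## 2. Preliminaries

Put $S_n=1+\beta+\dots+\beta^{n-1}$. The *digit* of $u$ is $\lfloor\beta u+\alpha\rfloor$. By induction,
$$T_\alpha^nu=\beta^nu+S_n\alpha-q,\qquad q\in Q_n. \tag{1}$$
Here $q$ is determined by the first $n$ digits along the orbit of $u$, and $Q_n\subset\mathbb Z[\beta]$ is a finite set independent of $u$ and $\alpha\in[0,1]$. Also $d_0=1$ and $d_{n+1}-\beta d_n\in\mathbb Z$.

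Call a real number *generic* if it is not in $\mathbb Q(\beta)$. We use two facts about generic parameters.

**(G)** If $\alpha$ is generic and $u\in\mathbb Z[\beta]\cap[0,1)$, then $T^nu\ne0$ for all $n\ge1$, by (1). In the same way, $y_n=T^{n-1}\{\beta+\alpha\}\in(0,1)$ for $n\geq 1$. Hence $x_n$ and $y_n$ are affine of slope $S_n$ in the parameter near $\alpha$, and each $d_n$ is constant near $\alpha$. In particular,
$$\overline{A_\beta}\subset A_\beta\cup\mathbb Q(\beta).$$

**(E)** Consider a statement about $\alpha$ built from finitely many linear inequalities with coefficients in $\mathbb Q(\beta)$, using logical connectives and quantifiers over real variables. By Fourier–Motzkin elimination, it defines a finite union of points and intervals whose finite endpoints lie in $\mathbb Q(\beta)$. Its truth value is therefore constant near every generic $\alpha$.

## 3. Pisot slopes

In this section $\beta$ is Pisot. Let $D$ be the set of $d\in\mathbb Z[\beta]$ such that $|d|\le1$ and
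$$|\sigma(d)|\le\frac{\beta+2}{1-|\sigma(\beta)|}$$
for every non-identity embedding $\sigma:\mathbb Q(\beta)\to\mathbb C$. This set is finite.

If $d'=\beta d-j$ with $j\in\mathbb Z$ and $|d|,|d'|\le1$, then $|\sigma(d')|\le|\sigma(\beta)||\sigma(d)|+\beta+1$. So if two points differ by an element of $\mathbb Z[\beta]$, the difference of their iterates eventually enters $D$. Once in $D$, it stays there.

For $r\ge1$ let
$$X_r=\{v\in[0,1)^r:\ v_i-v_j\in D\setminus\{0\}\text{ for all }i\ne j\}.$$
The *shape* of $v$ is $(v_i-v_1)_i$. A *segment* is a non-degenerate line segment parallel to $\mathbf 1=(1,\dots,1)$, with length measured in the first coordinate. Thus $X_r$ is a finite union of half-open segments, one for each shape.

Let $F=F_\alpha$ apply $T_\alpha$ to each coordinate, and set
$$K_r(\alpha)=\{v:\ F^nv\in X_r\text{ for all }n\ge0\}.$$
A point $v\in X_r$ lies outside $K_r(\alpha)$ exactly when it *collides*, meaning that some $F^nv$ has two equal coordinates. If $v$ collides at time $n$, then so does $v+t\mathbf 1$ for all small $t\ge0$.

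Let $C_\alpha$ be the finite set of $v\in X_r$ for which $Fv$ has a zero coordinate. On an open segment disjoint from $C_\alpha$, the map $F$ is affine and multiplies length by $\beta$.

Define
$$r(\alpha)=\max\{r:\ K_r(\alpha)\text{ contains a segment}\}.$$
Then $1\le r(\alpha)\le\#D$.

**Lemma 1.** *If $\alpha\in A_\beta$ is generic, then some $x_n$ is the first coordinate of a point of $K_{r(\alpha)+1}(\alpha)$.*

*Proof.* Let $r=r(\alpha)$, and iterate an open segment contained in $K_r(\alpha)$. Its length cannot grow forever. Hence some open segment in $K_r(\alpha)$ contains a point $c\in C_\alpha$. After permuting coordinates,
$$Fc=(0,u_2,\dots,u_r),\qquad u_i\in D\cap(0,1).$$
Since $Fc\in K_r(\alpha)$, the points $x_n,T^nu_2,\dots,T^nu_r$ are distinct for every $n$.

For small $t>0$ we also have
$$F(c-t\mathbf 1/\beta)=(1-t,\,u_2-t,\dots,u_r-t)\in K_r(\alpha).$$
By (G), the orbits of the $u_i$ never hit $0$. So for fixed $n$ and sufficiently small $t$,
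$$T^n(u_i-t)=T^nu_i-\beta^nt,\qquad T^n(1-t)=y_n-\beta^nt .$$
It follows that $y_n\ne T^nu_i$. Finally $y_n\neq x_n$, because there is no matching.

The tuples $(x_n,y_n,T^nu_2,\dots,T^nu_r)$, $n\ge1$, therefore form an $F$-orbit with distinct coordinates. Their coordinate differences lie in $\mathbb Z[\beta]$, and hence in $D$ for all large $n$. ∎

By the definition of $r(\alpha)$, the set $K_{r(\alpha)+1}(\alpha)$ contains no segment. The next two lemmas turn this into an estimate in parameter space.

**Lemma 2.** *If $\alpha_0$ is generic, then $r(\alpha)\ge r(\alpha_0)$ for all $\alpha$ near $\alpha_0$.*

*Proof.* Let $r=r(\alpha_0)$, and let $O$ be the union of all open segments in $K_r(\alpha_0)$. Each component of $O\setminus C_{\alpha_0}$ is expanded by $F$ into a component of $O$.

Only finitely many components of $O$ meet $C_{\alpha_0}$. Choose $\ell>0$ smaller than the lengths of all the pieces into which $C_{\alpha_0}$ cuts them, and smaller than the length of some component of $O$. The union $V$ of the components of length at least $\ell$ is then a non-empty finite union of open segments. It satisfies $F_{\alpha_0}(V\setminus C_{\alpha_0})\subset V$.

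Consider this statement about $\alpha$: there are open segments in $X_r$, of the same number and shapes as those of $V$, whose union $V'$ satisfies $F_\alpha(V'\setminus C_\alpha)\subset V'$. There are only finitely many possible digit vectors, so the statement has the form (E), with the endpoints among the quantified variables. It therefore holds for all $\alpha$ near $\alpha_0$.

For such $\alpha$, all but countably many points of $V'$ remain in $V'$ forever. A colliding point of $V'$ would produce a whole segment of colliding points. Hence $V'\subset K_r(\alpha)$. ∎

Fix $\alpha_0$ and put $s=r(\alpha_0)+1$. The *$n$-word* of $v\in X_s$ consists of its shape and the digit vectors of $v,Fv,\dots,F^{n-1}v$. The points having a given $n$-word, if there are any, form a half-open segment on which $F^n$ is affine. We call it an *$n$-cylinder*.

A word, or its cylinder, *survives* if no collision occurs up to time $n$. This depends only on the word. Let $W_n$ be the number of surviving $n$-cylinders of $F_{\alpha_0}$.

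**Lemma 3.** $W_n=o(\beta^n)$.

*Proof.* We may assume $X_s\neq\emptyset$. Let $w_n=\beta^{-n}W_n$, and let $m_n$ be the total length of the surviving $n$-cylinders. Then $m_n$ decreases to a limit $m_\infty$.

Fix $k$ with $\beta^k>2$, and let $\rho$ be the least length of a $k$-cylinder. The $F^n$-image of a surviving $n$-cylinder of length $\ell$ meets at most $2+\beta^n\ell/\rho$ of the $k$-cylinders. Therefore
$$w_{n+k}\le2\beta^{-k}w_n+\beta^{-k}m_n/\rho .$$
So $w_n$ is bounded by a constant $B>0$, and it suffices to prove $m_\infty=0$.

Suppose $m_\infty>0$, and put $\varepsilon=m_\infty/(2B)$. The surviving $n$-cylinders shorter than $\varepsilon\beta^{-n}$ have total length at most $m_\infty/2$. The others thus have total length at least $m_\infty/2$, and each has an $F^n$-image of length between $\varepsilon$ and $1$.

Partition $X_s$ into finitely many half-open segments of length at most $\varepsilon/2$. None lies in $K_s(\alpha_0)$. So there are $N$ and $\kappa>0$ such that each contains a subsegment of length $\kappa$ colliding by time $N$. Each of the long images contains a member of this partition. Hence
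$$m_{n+N}\le m_n-\kappa m_\infty/2\qquad\text{for all }n,$$
which is impossible. ∎

**Proof of Theorem A(1).** Let $\alpha_0$ be generic, and fix $n$ with $W_n<\beta^n$. The occurrence of a given $n$-word is a statement of the form (E). By this and Lemma 2, there is a neighbourhood $U$ of $\alpha_0$ on which the set of surviving $n$-words that occur is constant and $r(\alpha)\ge s-1$.

Let $\alpha\in A_\beta\cap U$ be generic. By Lemma 1, discarding coordinates if necessary, some $x_{n_0}$ is the first coordinate of a point of $K_s(\alpha)$. From time $n_0$ onwards, the digit sequence of $0$ is therefore a concatenation of blocks of length $n$, taken from a fixed list of at most $W_n$ blocks.

By (1), the first $m$ digits of $0$ confine $\alpha$ to an interval of length $1/S_m$. For fixed $n_0$ and every $j$, the parameters in question are thus covered by $O(W_n^j)$ intervals of length $O(\beta^{-jn})$. Taking the union over $n_0$, and adding the countably many non-generic parameters, gives
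$$\dim_H(A_\beta\cap U)\le\frac{\log\max(W_n,1)}{n\log\beta}<1 .$$

Countably many such neighbourhoods cover the generic parameters, so $\mathcal H^\varphi(A_\beta)=0$. By (G), the closure of $A_\beta$ is null as well. ∎

## 4. Slopes that are neither Pisot nor Salem

### Moving the cut

The constructions in this subsection apply to every $\beta>1$. For $a\in\mathbb R$ let $\langle x\rangle_a$ be the representative of $x \bmod 1$ in $[a,a+1)$. Define a map of $\mathbb R/\mathbb Z$ by
$$\tau_a(x)=\beta\langle x\rangle_a \bmod 1 .$$
The rotation $u\mapsto a+u$ conjugates $T_\alpha$ to $\tau_a$, where $\alpha=\{(\beta-1)a\}$. The number $a$ is generic exactly when $\alpha$ is. We write $x_n(a),y_n(a),d_n(a)$ for the quantities belonging to this $\alpha$.

Call an open interval $J$ *$n$-safe* if $x_k(c),y_k(c)\in(|J|,1-|J|)$ for all $c\in J$ and $1\le k\le n$. By (G), every generic point has an $n$-safe neighbourhood for each $n$. On such an interval $d_1,\dots,d_n$ are constant, and induction gives
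$$\langle\tau_a^{k-1}(\beta c)\rangle_a=c+x_k(c),\qquad \langle\tau_a^{k-1}(\beta c+\beta)\rangle_a=c+y_k(c) \tag{2}$$
for all $a,c\in J$ and $1\le k\le n$.

For complex $|z|<1$ define
$$\Delta_a(z)=\sum_{n\ge0}d_n(a)z^n,\qquad f_a(x)=\sum_{n\ge0}z^n\langle\tau_a^nx\rangle_a,$$
$$E_a(x)=f_a(x)-x-zf_a(\beta x)\qquad(x\in\mathbb R).$$
The function $f_a$ is bounded, $1$-periodic and right-continuous. The function $E_a$ vanishes on $[a,a+1)$.

For generic $a$, we have $f_a(a)=\sum z^n(a+x_n)$ and $a+1+zf_a(\beta a+\beta)=\sum z^n(a+y_n)$. Thus
$$E_a(a+1)=-\Delta_a(z)\qquad(a\text{ generic}). \tag{3}$$
For any $a$ and any $c\in[a,a+1)$, subtracting $E_a(c)=0$ gives
$$E_a(c+1)=-1-z\big(f_a(\beta c+\beta)-f_a(\beta c)\big). \tag{4}$$

Let $a<b<a+1$. On $[b,b+1)$ we have $(f_a-f_b)(x)=E_a(x)+z(f_a-f_b)(\beta x)$. Iterating,
$$f_a-f_b=\sum_{n\ge0}z^n\,e\circ\tau_b^n, \tag{5}$$
where $e(c)=E_a(c+1)$ for $c\in[a,b)$, and $e=0$ on the rest of the circle.

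**Lemma 4.** *If there is matching at $a$, then $\beta$ is an algebraic integer, and the polynomial $\Delta_a$ vanishes at $1/\gamma$ for every conjugate $\gamma\neq\beta$ of $\beta$.*

*Proof.* The polynomial $(1-\beta z)\Delta_a(z)$ has integer coefficients and constant term $1$. It vanishes at $1/\beta$, and hence at $1/\gamma$. ∎

### Proof of Theorem A(3)

By Lemma 4 we may assume that $\beta$ is an algebraic integer. It then has a conjugate $\gamma\ne\beta$ with $|\gamma|>1$. Put $z=1/\gamma$.

By (G), the function $a\mapsto\Delta_a(z)$ is continuous at generic points. By Lemma 4 it therefore suffices to find one generic $a$ with $\Delta_a(z)\ne0$. Suppose there is none.

*Step 1: $f_a$ is independent of $a$ near each generic point.* Choose $N$ with $2|z|^{N+1}<1-|z|$. Let $J$ be $N$-safe, and put $M=\sup_{a,b\in J}\|f_a-f_b\|_\infty<\infty$.

Take $a\le c$ in $J$ with $c$ generic, and let $h=f_a-f_c$. By (3), $E_c(c+1)=0$. Applying (4) to both $E_a$ and $E_c$ gives
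$$E_a(c+1)=-z\big(h(\beta c+\beta)-h(\beta c)\big).$$
By (2), the $\tau_a$-orbits and $\tau_c$-orbits of these two points agree for $N$ steps, with the same representatives. Both values of $h$ therefore have modulus at most $|z|^NM$, and
$$|E_a(c+1)|\le2|z|^{N+1}M .$$
By right-continuity this also holds for non-generic $c$. Now (5) yields $M\le2|z|^{N+1}M/(1-|z|)$, so $M=0$.

*Step 2.* Fix a generic $x$. If $a_0\in\mathbb Q(\beta)$, the $\tau_{a_0}$-orbit of $x$ never meets the cut $a_0$. So $a\mapsto f_a(x)$ is continuous at $a_0$. By Step 1, this function is locally constant at all other points. It is therefore continuous with countable range, and so is constant.

Thus $f_a(x)=f_0(x)$ for all $a$ and all generic $x$. The identity $E_x(x)=0$ now reads
$$f_0(x)-zf_0(\beta x)=x$$
for every generic real $x$. This is impossible, because $f_0$ is bounded. ∎

## 5. Salem slopes

Let $\beta$ be Salem, let $\gamma$ be a conjugate of modulus one, and put $z_0=1/\gamma$. This is not a root of unity. The series for $f_a$ need not converge at $z_0$, so we treat it as a linear functional.

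Let $L_a$ be the transfer operator of $\tau_a$, defined by $\int(L_au)\,g=\int u\,(g\circ\tau_a)$. It does not increase the $L^1$ norm. We let it act on the space $BV$ of complex functions of bounded variation on the circle, with norm $\|u\|=\operatorname{var}u+\|u\|_1$.

We use the following classical theorem [HK, R]. The transfer operator of a piecewise affine expanding interval map with finitely many branches is quasi-compact on $BV$, and its spectrum on the unit circle consists of roots of unity. In particular, $R_a=(1-z_0L_a)^{-1}$ is a bounded operator on $BV$. The perturbation estimates below follow the method of [KL].

**Lemma 5.** *There are $C>0$ and $\theta\in(0,1)$, independent of $a,b,n,u$, such that*
$$\|L_a^nu\|\le C\theta^n\|u\|+C\|u\|_1,\qquad \|(L_a-L_b)u\|_1\le2|a-b|\,\|u\|,\qquad \|R_a\|\le C .$$

*Proof.* By (1), the zeros of $T_\alpha^k$ lie in a translate of the fixed finite set $\beta^{-k}Q_k$. For each $N$ we can therefore divide $[0,1]$ into equal closed blocks, independently of $\alpha$, so that each contains at most $N$ of the zeros of $T_\alpha,\dots,T_\alpha^N$.

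Work in the coordinates of $T_\alpha$. The variation of $L_a^Nu$ is at most $\beta^{-N}$ times the sum of $\operatorname{var}u$ and the one-sided values of $|u|$ at the ends of the branches of $T_\alpha^N$. Each block $I$ accounts for at most $2N+2$ of these values, and each is at most $\operatorname{var}_Iu+|I|^{-1}\int_I|u|$. Hence
$$\operatorname{var}(L_a^Nu)\le(2N+3)\beta^{-N}\operatorname{var}u+C_N\|u\|_1 .$$
Choose $N$ with $(2N+3)\beta^{-N}<1$ and iterate. This proves the first inequality.

The second holds because $\tau_a=\tau_b$ outside an arc of length at most $|a-b|$, and $\|u\|_\infty\le\|u\|$.

For the third, note that $\|R_a\|$ is periodic in $a$. If it were unbounded, there would be $a_k\to a$ and $u_k$ with $\|u_k\|=1$ and $\|(1-z_0L_{a_k})u_k\|\to0$. Fix $n$ with $C\theta^n\le1/2$. Since $\|u_k-z_0^nL_{a_k}^nu_k\|\to0$, the first inequality bounds $\|u_k\|_1$ away from zero for large $k$. By Helly's theorem, a subsequence converges in $L^1$ to a non-zero $u\in BV$. The second inequality gives $u=z_0L_au$, a contradiction. ∎

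**Proof of Theorem A(2).** For $\psi\in BV$ define
$$\Phi_\psi(a)=\int_{\mathbb R/\mathbb Z}\langle x\rangle_a\,(R_a\psi)(x)\,dx .$$

*Step 1: modulus of continuity.* Let $t=|a-b|$ be small. We have $R_a\psi-R_b\psi=z_0R_av$, where $v=(L_a-L_b)R_b\psi$. By Lemma 5, $\|v\|_1=O(t)$ and $\|v\|=O(1)$. The identity
$$R_av=\sum_{i<n}z_0^iL_a^iv+z_0^nR_aL_a^nv$$
then gives $\|R_av\|_1=O(nt+\theta^n)$. Take $n=\lceil\log t/\log\theta\rceil$. Since also $\|\langle\cdot\rangle_a-\langle\cdot\rangle_b\|_1=t$, we obtain
$$|\Phi_\psi(a)-\Phi_\psi(b)|=O\big(\varphi(|a-b|)\big) \tag{6}$$
uniformly on bounded sets.

*Step 2: $\Phi_\psi$ is constant near each generic matching parameter.* Suppose $d_m=0$ at this parameter, and let $J$ be an $m$-safe neighbourhood. The polynomial $\Delta=\Delta_a$ is the same for all $a\in J$.

For $|z|<1$ and $a\le c$ in $J$, formulas (2) and (4) give $E_a(c+1)=-\Delta(z)$. Integrating (5) against $\psi$, we find for $a<b$ in $J$ that
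$$\int\langle\cdot\rangle_a(1-zL_a)^{-1}\psi-\int\langle\cdot\rangle_b(1-zL_b)^{-1}\psi=-\Delta(z)\int_a^b(1-zL_b)^{-1}\psi .$$
Let $z\to z_0$. The resolvents converge, and $\Delta(z_0)=0$ by Lemma 4. Hence $\Phi_\psi(a)=\Phi_\psi(b)$.

*Step 3.* Suppose $\mathcal H^\varphi(A_\beta)=0$. Then the set $Z$ of real $a$ that are non-generic or non-matching is $\mathcal H^\varphi$-null. By (6), $\Phi_\psi(Z)$ has zero one-dimensional Hausdorff measure. By Step 2, $\Phi_\psi(\mathbb R\setminus Z)$ is countable. The connected set $\Phi_\psi(\mathbb R)$ thus has zero length, so it is a point. Consequently
$$|\Phi_\psi(a)|=|\Phi_\psi(0)|\le C\|\psi\|\qquad\text{for all }a\text{ and }\psi .$$

Now take $\psi=(1-z_0L_a)1$. Its norm is bounded independently of $a$, whereas $\Phi_\psi(a)=\int\langle x\rangle_a\,dx=a+\tfrac12$. Letting $a\to\infty$ gives a contradiction. ∎

## 6. Proof of Theorem B

Let $\beta<2$ be Pisot, with $\beta-1$ not a unit. For the multinacci number of degree $k$, the norm of $\beta-1$ has absolute value $k-1$, so the hypothesis holds when $k\ge3$.

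### An obstruction to matching

Let $\alpha=1/\beta-t$ with $t>0$ small, and put
$$p=\frac{1-\alpha}{\beta-1}=\frac1\beta+\frac t{\beta-1}.$$
Then $0<\beta+\alpha-2<\alpha<p<1$. Let $\chi$ be the indicator function of $[0,p)$, and let $j(u)\in\{0,1,2\}$ be the digit of $u$. We claim that
$$j(u)=1+\chi(Tu)-\chi(u)\qquad\text{whenever } t/(\beta-1)\le u<1. \tag{7}$$
There are three cases.

- If $j(u)=0$, then $u<p\le Tu$.
- If $j(u)=1$, then $Tu-p=\beta(u-p)$.
- If $j(u)=2$, then $Tu<p<u$.

Suppose that $x_n,y_n\in[t/(\beta-1),1)$ for all $n\ge1$. Put $e_n=d_n+\chi(y_n)-\chi(x_n)$. Then $e_1=\beta-2$, and (7) gives $e_{n+1}=e_n+(\beta-1)d_n$. So
$$e_n\equiv-1\pmod{(\beta-1)\mathbb Z[\beta]}\qquad\text{for all }n\geq1 .$$
Matching would give $e_n=0$, making $\beta-1$ a unit. Therefore $\alpha\in A_\beta$.

### Many parameters satisfy the obstruction

At $\alpha_0=1/\beta$ we have $x_k=1/\beta$ for all $k\geq1$. The values $y_k^*=y_k(\alpha_0)\in(0,1]$ lie in the finite set $1/\beta+D$. Let $c>0$ be the minimum of these values and $1/\beta$.

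Fix a large $N$. Choose $\delta>0$ smaller than every distance between distinct elements of any $Q_k$ with $k\le N$. Choose $0<\varepsilon\le c/4$ with $(S_{N+1}+1)\varepsilon<\delta$, and put $\eta=\varepsilon/S_{N+1}$.

Call a closed parameter interval *$n$-good* if it has length $\varepsilon/S_n$ and $x_k,y_k\in(\eta,1)$ throughout it for $1\le k\le n$. On such an interval, $x_n$ and $y_n$ are affine of slope $S_n$.

For $\alpha=\alpha_0-t$ with $0<S_nt<c$, induction gives
$$x_k=1/\beta-S_kt,\qquad y_k=y_k^*-S_kt\qquad(1\le k\le n).$$
So the range $\varepsilon/S_{n}\le t\le2\varepsilon/S_{n}$ is an $n$-good interval. Start from this interval, with $n$ so large that the preceding subsection applies and $t/(\beta-1)\le\eta$ throughout it.

We claim that every $n$-good interval $\omega$ contains at least $M=\lfloor\beta^N\rfloor-6N$ non-overlapping $(n+N)$-good intervals.

For $1\le k\le N$, consider the set of $\alpha\in\omega$ with $T_\alpha^k(x_n(\alpha))\le\eta$. By (1),
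$$T_\alpha^k(x_n(\alpha))=S_{n+k}\alpha-c_k-q(\alpha),$$
where $c_k$ is constant on $\omega$ and $q(\alpha)\in Q_k$. Note that $S_{n+k}\le S_{k+1}S_n$. For two parameters in the set, the values of $q$ therefore differ by at most $\eta+S_{N+1}\varepsilon<\delta$, and so are equal. The set thus has diameter at most $\eta/S_{n+k}\le\varepsilon/S_{n+N}$. The same holds with $y_n$ in place of $x_n$.

The interval $\omega$ contains $\lfloor\beta^N\rfloor$ non-overlapping closed intervals of length $\varepsilon/S_{n+N}$. Each of the $2N$ sets just considered meets at most three of them. The remaining ones are $(n+N)$-good, which proves the claim.

Iterating gives a compact set whose $i$-th generation consists of $M^i$ non-overlapping intervals of equal length, comparable to $\beta^{-iN}$. By the obstruction, this set lies in $A_\beta$. By the mass distribution principle, its dimension is at least $\log M/(N\log\beta)$. This tends to $1$ as $N\to\infty$. ∎

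## 7. Proof of Theorem C

### Matching preserves all periodic orbit counts

Let $a_0$ be generic with $d_m(a_0)=0$, and let $J$ be an $m$-safe neighbourhood. For $a<b$ in $J$, the maps $\tau_a$ and $\tau_b$ differ only at points $c\in[a,b)$, where their values are $\beta c$ and $\beta c+\beta$. By (2), these two values merge within $m$ steps under either map. Hence $P=\tau_a^m$ and $Q=\tau_b^m$ satisfy
$$P\tau_b=\tau_aP,\qquad Q\tau_a=\tau_bQ,\qquad PQ=\tau_a^{2m},\qquad QP=\tau_b^{2m}.$$
So $P$ maps the fixed points of $\tau_b^n$ injectively to those of $\tau_a^n$, and $Q$ does the reverse. All the $N_n$ are therefore constant on $J$.

### Constant counts force matching

We first derive a form of the Milnor–Thurston identity [MT] relating kneading data to periodic points. Let $\alpha$ be generic, and put $Z_i=\{c\in(0,1):T^ic=0\}$ for $i\ge1$. By (G), these sets are disjoint and contain no $x_j$ or $y_j$. Set
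$$\ell_{i,j}=\#\{c\in Z_i:c<y_j\}-\#\{c\in Z_i:c<x_j\}.$$

The map $T^k$ has slope $\beta^k$, and it jumps from $y_{k-i}$ to $x_{k-i}$ at each point of $Z_i$ with $i\le k$. Its increment from $x_j$ to $y_j$ is therefore
$$d_{j+k}=\beta^kd_j-\sum_{i=1}^kd_{k-i}\,\ell_{i,j}. \tag{8}$$

The function $g(u)=T^ku-u$ increases on each branch and has non-zero limits at the branch ends. Its number of zeros on a branch $(u,v)$ is $1_{\{g(v^-)>0\}}-1_{\{g(u^+)>0\}}$. Since $g(0^+)>0>g(1^-)$, summing over the branches gives
$$N_k=-1+\sum_{i=1}^k\ell_{i,k-i}.$$
Summing (8) over $j+k=n$ with $k\ge1$ now yields
$$n\,d_n=\sum_{k=1}^n(\beta^k-1-N_k)\,d_{n-k}. \tag{9}$$

Suppose all the $N_n$ are constant on an open interval $U$ of parameters $\alpha$. By (9), each $d_n$ takes a single value on the generic points of $U$.

Let $n\ge1$ be least such that $x_n(\alpha_*)=0$ for some $\alpha_*\in U$. Such an $n$ exists, since otherwise every $x_n$ would be affine on $U$ with slope $S_n\to\infty$. Near $\alpha_*$ we have $x_n(\alpha)=\{S_n(\alpha-\alpha_*)\}$. This takes values arbitrarily close to both $0$ and $1$ at generic parameters. Since $x_n+d_n\in[0,1]$, the common value of $d_n$ is $0$. So every generic parameter in $U$ has matching.

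This proves $B_\beta\setminus\mathbb Q(\beta)=A_\beta\setminus\mathbb Q(\beta)$. As $B_\beta$ is closed, the statements about its size follow from Theorem A.

### Shifts of finite type

The shift of $T_\alpha$ is the closure of its set of digit sequences. It consists of the sequences all of whose shifts lie lexicographically between the digit sequences of $0^+$ and $1^-$ [H].

Let $\beta$ be Pisot. By Theorem A(1) and (G), every parameter interval contains an open interval $U$ on which, for some $m$, we have $d_m=0$ and $x_k,y_k\in(0,1)$ for $1\le k\le m$.

Choose $n$ and $\alpha_*\in U$ as above. Then $n>m$. At $\alpha_*$ we have $x_k=y_k\in(0,1)$ for $m\le k<n$, followed by $x_n=0$ and $y_n=1$. The two bounding sequences are therefore $\mathbf u^\infty$ and $\mathbf v^\infty$, for words $\mathbf u,\mathbf v$ of length $n$.

A sequence has all its shifts between these two exactly when each of its blocks of length $n$ lies between $\mathbf u$ and $\mathbf v$. So the shift of $T_{\alpha_*}$ is of finite type. ∎
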